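\documentclass{article}

\usepackage{amsthm}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[left = 25mm, top = 40mm, bottom = 35mm, right = 25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Remark}[definition]{Remark}
\newtheorem{Example}[definition]{Example}
\newtheorem{Hypothesis}[definition]{Hypothesis}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Corollary}[definition]{Corollary}
\newtheorem{theoremintro}{Theorem}

\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\PGU}{\operatorname{PGU}}
\newcommand{\SL}{\operatorname{SL}}
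\newcommand{\F}{\mathbb{F}}

\numberwithin{definition}{section}
\numberwithin{equation}{section}

\title{The classification of the group algebras\\ in which the socle of the center is an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a field $F$ of characteristic $p>0$, we determine all finite groups $G$ such that the socle of the center of $FG$ is an ideal in $FG$. Modulo their $p'$-core, they are central products of a $p$-group with this property, an extension of an abelian $p$-group by an abelian $p'$-group, and Borel subgroups of the groups $\PGU_3(q)$. This completes work of Brenner and K\"ulshammer and removes the hypothesis $Z(G')=G''$ from a classification due to Brenner. The corresponding problem for blocks is solved as well.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group, $F$ a field, and $ZFG$ the center of the group algebra $FG$. An ideal of $ZFG$ is usually not an ideal of $FG$, and one may ask what it means for $G$ if a distinguished ideal of $ZFG$ has this property. For the Jacobson radical, this was settled in papers of Clarke \cite{CLA69}, Koshitani \cite{KOS78} and K\"ulshammer \cite{KUL20}. For the socle $\soc(ZFG)$, the problem was posed by Brenner and K\"ulshammer \cite{BK}. In characteristic zero, only the abelian groups occur. Here, we solve the problem in characteristic $p>0$.
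\bigskip

Suppose that $\soc(ZFG)$ is an ideal in $FG$. It is shown in \cite{BK} that $G=P\rtimes H$, where $P$ is a $p$-group and $H$ is an abelian $p'$-group. The main theorem of that paper states that $G$ is the central product of $C_P(H)$ and $O^p(G)$, and that both factors inherit the property. The $p$-groups which can occur as the first factor are also determined in \cite{BK}. The second factor was left open. Its study amounts to the case in which $G'$ is a Sylow $p$-subgroup of $G$ and $O_{p'}(G)=1$.

In this case, one has $G''\subseteq Z(G')$. Brenner described the action of $H$ on $G'/Z(G')$ in \cite[Theorem~1]{BRE23}. Under the additional hypothesis $Z(G')=G''$, she characterized the groups in question as central products of certain cyclic extensions of Camina $p$-groups of class two \cite[Theorem~2]{BRE23}. Brenner, Camina and Lewis \cite{BCL25} then identified these $p$-groups as Sylow $p$-subgroups of three-dimensional unitary groups. The action of $H$ on $Z(G')/G''$, and hence the general case, remained undetermined. Our first result shows that this section always comes from a direct factor of $G$:

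\begin{theoremintro}\label{theo:splitting}
Let $F$ have characteristic $p>0$, and let $G$ be a finite group with $G'\in\Syl_p(G)$ and $O_{p'}(G)=1$. If $\soc(ZFG)$ is an ideal in $FG$, then
\[G=(A\rtimes L)\times G_0,\]
where $A\cong Z(G')/G''$, the group $L$ is an abelian $p'$-group acting faithfully on $A$ with $C_A(L)=1$, and $Z(G_0')=G_0''$.
\end{theoremintro}

For a power $q>1$ of $p$, let $B(q)$ be a Borel subgroup of $\PGU_3(q)$. This group has order $q^3(q^2-1)$ and is described explicitly in Section~\ref{sec:borel}. For a $2$-group $S$, let $Y(S)$ be the subgroup generated by the elements $fg^{-1}$, where $\{f,g\}$ runs through the conjugacy classes of $S$ of length two. Our main result is the following classification, in which no assumption on $G$ is made:

\begin{theoremintro}\label{theo:main}
Let $F$ have characteristic $p>0$. For a finite group $G$, the socle $\soc(ZFG)$ is an ideal in $FG$ if and only if $G'$ is a $p$-group and
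\begin{equation}\label{eq:main}
G/O_{p'}(G)\cong (A\rtimes L)\times\bigl(S*B(q_1)*\dots*B(q_n)\bigr),
\end{equation}
where $*$ denotes a central product and
\begin{enumerate}[(i)]
\item $A$ is an abelian $p$-group and $L$ is an abelian $p'$-subgroup of $\Aut(A)$ with $C_A(L)=1$,
\item $S$ is a $p$-group such that $S'\subseteq Z(S)$, or such that $p=2$ and $S'\subseteq Y(S)Z(S)$,
\item $n\geq 0$ and $q_1,\dots,q_n>1$ are powers of $p$.
\end{enumerate}
The isomorphism type of $A\rtimes L$ and, up to their order, the numbers $q_1,\dots,q_n$ are determined by $G$. If no $q_i$ equals $2$, in particular if $p$ is odd, then the central product is direct and the isomorphism type of $S$ is determined as well.
\end{theoremintro}

Condition (ii) is the description of the $p$-groups found in \cite{BK}. Thus Theorem~\ref{theo:main} identifies the unknown factor $O^p(G)$ in the main theorem of \cite{BK} and turns that theorem into an explicit necessary and sufficient condition. It also yields the answer for blocks:

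\begin{theoremintro}\label{theo:blocks}
Let $F$ be algebraically closed of characteristic $p>0$, and let $\mathcal B$ be a block of $FG$ for a finite group $G$. Then $\soc(Z(\mathcal B))$ is an ideal in $\mathcal B$ if and only if $\mathcal B$ has a one-dimensional module and $G/O_{p'}(G)$ is of the form \eqref{eq:main}. In this case, $\mathcal B\cong F[G/O_{p'}(G)]$.
\end{theoremintro}

The essential new step is Theorem~\ref{theo:splitting}. Its proof produces elements of $\soc(ZFG)$ as products of two eigenvectors of $H$ with mutually inverse characters. We also give short proofs of the results of \cite{BRE23} and \cite{BCL25} that we need, in a form which keeps track of the action of $H$, and we indicate their origin as they occur. In this way, our arguments depend only on \cite{BK} and on textbook material.
\bigskip

The paper is arranged as follows. Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:general}, we derive a criterion for an element to lie in $\soc(ZFG)$ and use it to prove Theorem~\ref{theo:splitting}. Section~\ref{sec:special} deals with the factor $G_0$. Theorems~\ref{theo:main} and~\ref{theo:blocks} are proved in Section~\ref{sec:classification}.

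\section{Notation}\label{sec:notation}

All groups are finite. The symbols $G'$, $Z(G)$, $\Phi(G)$, $O_p(G)$, $O_{p'}(G)$ and $O^p(G)$ have their usual meaning. For $a,b\in G$, we put ${}^ab=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$, and $[a]$ is the conjugacy class of $a$ in $G$. The notation $G=G_1*\dots*G_n$ means that $G$ is generated by the pairwise commuting subgroups $G_1,\dots,G_n$. In this situation, $G_i$ intersects the product of the other factors in a subgroup of $Z(G_i)$. Hence a factor with trivial center is a direct factor.
\bigskip

The following facts on the action of a $p'$-group $E$ on a $p$-group $X$ will be used without further mention (see \cite[Chapter~5]{GOR68}). We have $X=[X,E]C_X(E)$ and $[[X,E],E]=[X,E]$. If $X$ is abelian, then $X=[X,E]\times C_X(E)$. For an $E$-invariant normal subgroup $N$ of $X$, we have $C_{X/N}(E)=C_X(E)N/N$. An element of $E$ centralizes $X$ if it centralizes $X/\Phi(X)$, or both $N$ and $X/N$. For abelian $X$, it also suffices that it centralizes $\Omega_1(X)=\{x\in X\colon x^p=1\}$.

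If $E$ is abelian and $M$ is a simple $\F_pE$-module, then $[M,e]$ and $C_M(e)$ are submodules for every $e\in E$. Therefore $e$ either centralizes $M$, or it satisfies $[M,e]=M$ and fixes no nontrivial element of $M$.
\bigskip

Ideals are two-sided, and $I\trianglelefteq FG$ means that $I$ is an ideal of $FG$. The socle $\soc(ZFG)$ is the annihilator in $ZFG$ of the Jacobson radical $J(ZFG)$. For $X\subseteq G$, let $X^+\in FG$ be the sum of the elements of $X$. The augmentation ideal of $FG$ is denoted by $\omega(FG)$. It is nilpotent if $G$ is a $p$-group and $F$ has characteristic $p$. If a group $H$ acts on a vector space $M$, then $M^H$ is the subspace of fixed points.

Whether $\soc(ZFG)\trianglelefteq FG$ holds depends only on $G$ and the characteristic of $F$ (see \cite[Remark~3.1]{BK}). We therefore take $F$ to be algebraically closed of characteristic $p>0$ in the rest of the paper.

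\section{General properties}\label{sec:general}

The goal of this section is Theorem~\ref{theo:splitting}. After recalling the known reductions (see Section~\ref{sec:known}), we develop our criterion (see Section~\ref{sec:criterion}). We apply it first to $G'/Z(G')$ (see Section~\ref{sec:top}) and then to $Z(G')/G''$ (see Section~\ref{sec:middle}).

\subsection{Known reductions}\label{sec:known}

We begin by stating the results of Brenner and K\"ulshammer on which we rely. The numbers in parentheses refer to \cite{BK}.

\begin{theorem}\label{theo:known}
For every finite group $G$, the following hold:
\begin{enumerate}[(i)]
\item $\soc(ZFG)\trianglelefteq FG$ is equivalent to $\soc(ZFG)\subseteq (G')^+\cdot FG$ \textup{(Lemma~3.3)}.
\item $\soc(ZFG)\trianglelefteq FG$ holds if and only if $G'$ is a $p$-group and $\soc(ZF\bar G)\trianglelefteq F\bar G$ for $\bar G=G/O_{p'}(G)$ \textup{(Theorem~3.4 and Lemma~3.10)}.
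\item For $G=G_1*G_2$, we have $\soc(ZFG)\trianglelefteq FG$ if and only if $\soc(ZFG_i)\trianglelefteq FG_i$ for $i=1,2$ \textup{(Theorem~3.33)}.
\item If $G'\subseteq Z(O_p(G))$, or if $p=2$ and $G'\subseteq Y(O_2(G))Z(O_2(G))$, then $\soc(ZFG)\trianglelefteq FG$. For $p$-groups, the converse holds \textup{(Theorems~2 and~3)}.
\item Suppose $\soc(ZFG)\trianglelefteq FG$. Then $\Phi(G')\subseteq Z(G')$, and $G=P\rtimes H$ with $P\in\Syl_p(G)$ and $H$ abelian. Moreover, $G=C_P(H)*O^p(G)$ and $O^p(G)'\in\Syl_p(O^p(G))$ \textup{(Theorem~4, Remark~3.6, Lemma~3.18 and Proposition~3.20)}.
\item If $G'$ is a $p$-group and $O_{p'}(G)=1$, then $J(ZFG)$ is spanned by the elements $C^+-|C|\cdot 1$, where $C$ runs through the conjugacy classes of $G$ \textup{(Theorem~3.14)}.
\end{enumerate}
\end{theorem}

These results lead to the following setting, which we adopt for the rest of Section~\ref{sec:general}.

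\begin{Hypothesis}\label{hyp}
The group $P\coloneqq G'$ is a Sylow $p$-subgroup of $G$, we have $O_{p'}(G)=1$, and $\soc(ZFG)$ is an ideal in $FG$. We fix a complement $H$ of $P$ in $G$ and put
\[Z\coloneqq Z(P),\qquad V\coloneqq P/Z,\qquad K\coloneqq C_H(Z),\qquad L\coloneqq C_H(V).\]
\end{Hypothesis}

\begin{Remark}\label{rem:hyp}
The group $H$ is abelian, and it acts faithfully on $P$ since $C_H(P)\subseteq O_{p'}(G)$. The derived subgroup of $G/[P,H]\cong P/[P,H]\times H$ is $P/[P,H]$, so this $p$-group is perfect. Hence $P=[P,H]$ and $C_{P/P'}(H)=1$.

By Theorem~\ref{theo:known}\,(v), we have $P'\subseteq\Phi(P)\subseteq Z$. Thus $V$ is an $\F_pH$-module, which we write multiplicatively. For $x\in P$, the set $[x,P]=\{[x,u]\colon u\in P\}$ is a subgroup of $P'$ depending only on $xZ$, and the conjugacy class of $x$ in $P$ is $[x,P]x$.
\end{Remark}

\subsection{\texorpdfstring{A criterion for elements of $\soc(ZFG)$}{A criterion for elements of soc(ZFG)}}\label{sec:criterion}

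In this section, we replace the spanning set of $J(ZFG)$ by a smaller collection of elements of $FP$. We first look at the conjugacy classes lying over $K$. For $k\in K$, put $T_k\coloneqq\{[x,k]\colon x\in P\}$.

\begin{lemma}\label{lemma:k}
Let $1\neq k\in K$ and $Q\coloneqq[P,k]$.
\begin{enumerate}[(i)]
\item We have $[V,k]\neq 1$, $P=Q*C_P(k)$ and $Q\cap Z=Q'$.
\item We have $[k]=T_kk$. The set $T_k$ is $H$-invariant, and the projection $P\to V$ maps it bijectively onto $[V,k]$.
\item For every conjugacy class $C\subseteq Pk$ of $G$, there is a subset $X\subseteq C_P(k)$ with $C^+=T_k^+\cdot k\cdot X^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
$\null$
\begin{enumerate}[(i)]
\item Since $k$ centralizes $Z$ but not $P$, it acts nontrivially on $V$. We have $[[C_P(k),k],P]=1$ and $[[P,C_P(k)],k]\subseteq[Z,k]=1$. The three subgroups lemma gives $[Q,C_P(k)]=1$, so $P=Q*C_P(k)$. As $Q=[Q,k]$, the element $k$ has no nontrivial fixed point on $Q/Q'$. Hence $Q\cap Z\subseteq Q'$, and the reverse inclusion follows from $P'\subseteq Z$.
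\item Since $H$ is abelian, $[k]=\{{}^xk\colon x\in P\}=T_kk$, and $T_k$ is $H$-invariant. The image of $T_k$ in $V$ is $[V,k]$, and $|T_k|=|P:C_P(k)|=|V:C_V(k)|=|[V,k]|$.
\item Put $X\coloneqq\{x\in C_P(k)\colon kx\in C\}$, so that $kX$ is the set of elements of $C$ with $p'$-part $k$. The $p'$-part of an arbitrary element of $C$ lies in $Pk$. By Hall's theorem, it is conjugate to an element of $H$, which must be $k$. By (i), every conjugate of $k$ has the form ${}^uk$ with $u\in Q$, and $u$ centralizes $X$. Hence the elements of $C$ with $p'$-part ${}^uk$ form the set ${}^u(kX)={}^uk\cdot X$. This shows $C^+=[k]^+\cdot X^+$.\qedhere
\end{enumerate}
\end{proof}

\begin{Proposition}\label{prop:criterion}
Suppose that $y\in ZFG\cap FP$ satisfies
\begin{enumerate}[(a)]
\item $y\cdot\omega(FZ)^H=0$,
\item $y\cdot[x,P]^+=0$ for all $x\in P\setminus Z$, and
\item $y\cdot T_k^+=0$ for all $1\neq k\in K$.
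\end{enumerate}
Then $y\in\soc(ZFG)$, and $y$ is a scalar multiple of $P^+$.
\end{Proposition}

\begin{proof}
Let $C$ be a conjugacy class of $G$. If $C\subseteq Z$, then $y\cdot(C^+-|C|\cdot1)=0$ by (a). Now let $C\not\subseteq Z$, and let $h\in H$ with $C\subseteq Ph$. We claim that $p$ divides $|C|$ and that $y\cdot C^+=0$.

If $h=1$, then $C$ is a disjoint union of sets $[x,P]x$ with $x\in P\setminus Z$, and (b) applies. If $1\neq h\in K$, the claim follows from Lemma~\ref{lemma:k} and (c). If $h\notin K$, then $[Z,h]$ is a nontrivial $H$-invariant subgroup of $Z$, so $[Z,h]^+\in\omega(FZ)^H$. For $g\in C$ and $z\in Z$, we have ${}^zg=[z,h]g$. Hence $C$ is a union of cosets of $[Z,h]$, and (a) applies.

By Theorem~\ref{theo:known}\,(vi), we obtain $y\in\soc(ZFG)$. Part (i) of that theorem gives $y\in (P^+\cdot FG)\cap FP=F\cdot P^+$.
\end{proof}

On abelian quotients of $P$, condition (b) disappears. A similar passage to $G/G''$ is used in \cite[Section~2]{BRE23}.

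\begin{Corollary}\label{cor:criterion}
Let $N\in\{P',Z\}$, and put $\bar P\coloneqq P/N$ and $\bar Z\coloneqq Z/N$. Suppose that $y\in(F\bar P)^H$ annihilates $\omega(F\bar Z)^H$ as well as $[\bar P,k]^+$ for all $1\neq k\in K$. Then $y$ is a scalar multiple of $\bar P^+$.
\end{Corollary}

\begin{proof}
Let $\nu\colon FP\to F\bar P$ be the projection, and let $\tilde y\in FP$ be the element whose coefficient at $x\in P$ is the coefficient of $y$ at $xN$. For $a\in FP$, we have $\tilde y\cdot a=0$ if and only if $y\cdot\nu(a)=0$. The element $\tilde y$ is $H$-invariant and has constant coefficients on the cosets of $P'$, so it lies in $ZFG$. Furthermore, $\nu(\omega(FZ)^H)\subseteq\omega(F\bar Z)^H$, and $\nu([x,P]^+)=0$ for $x\in P\setminus Z$. By Lemma~\ref{lemma:k}\,(ii), $\nu$ is injective on $T_k$. Since $\bar P$ is abelian, this gives $\nu(T_k^+)=[\bar P,k]^+$. Thus Proposition~\ref{prop:criterion} applies to $\tilde y$.
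\end{proof}

\subsection{\texorpdfstring{Action on $P/Z(P)$}{Action on P/Z(P)}}\label{sec:top}

By Maschke's theorem, we can write $V=V_1\times\dots\times V_n$ with simple $\F_pH$-modules $V_i$ and $n\geq0$. For $h\in H$, the group $[V,h]$ is the product of those $V_i$ on which $h$ acts nontrivially. Put
\[\Delta\coloneqq\{v_1\cdots v_n\colon 1\neq v_i\in V_i\text{ for all }i\},\qquad e_v\coloneqq(v_1-1)\cdots(v_n-1)\in FV\quad\text{for }v=v_1\cdots v_n\in\Delta.\]
The only element of $\Delta$ occurring in $e_v$ is $v$, so the elements $e_v$ are linearly independent. They are permuted by $H$, and they are annihilated by every $V_i^+$. By Lemma~\ref{lemma:k}\,(i), this implies
\begin{equation}\label{eq:ev}
e_v\cdot[V,k]^+=0\qquad\text{for all }v\in\Delta\text{ and }1\neq k\in K.
\end{equation}
The next result is due to Brenner (see \cite[Theorem~1 and Section~3.2]{BRE23}).

\begin{Proposition}\label{prop:top}
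$\null$
\begin{enumerate}[(i)]
\item For every $i$, there is an element $k_i\in K$ with $[V,k_i]=V_i$. In particular, $C_V(K)=1$.
\item The group $H/L$ acts regularly on $\Delta$. Each group $H/C_H(V_i)$ acts regularly on $V_i\setminus\{1\}$, and the natural map $H/L\to\prod_{i=1}^nH/C_H(V_i)$ is an isomorphism.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use Corollary~\ref{cor:criterion} with $N=Z$, in which case $\omega(F\bar Z)=0$.
\begin{enumerate}[(i)]
\item The $H$-invariant element $y\coloneqq\prod_{j\neq i}V_j^+$ is not a multiple of $V^+$. Hence $y\cdot[V,k_i]^+\neq0$ for some $1\neq k_i\in K$. Since $(V_j^+)^2=0$, the nontrivial group $[V,k_i]$ contains no $V_j$ with $j\neq i$. It therefore equals $V_i$.
\item By \eqref{eq:ev}, the sum of the $e_v$ over any $H$-orbit in $\Delta$ is a multiple of $V^+$. These orbit sums are linearly independent, so $H$ is transitive on $\Delta$, and hence on each $V_i\setminus\{1\}$. The stabilizer of a nontrivial element of $V_i$ is $C_H(V_i)$, and that of an element of $\Delta$ is $L$. The natural map is injective, and both groups have order $\prod_i(|V_i|-1)$.\qedhere
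\end{enumerate}
\end{proof}

\subsection{\texorpdfstring{Action on $Z(P)/P'$}{Action on Z(P)/P'}}\label{sec:middle}

In this section, we put $\bar P\coloneqq P/P'$, $D\coloneqq Z/P'$ and $H_0\coloneqq C_H(D)$. Since $C_V(K)=1$, we have $C_{\bar P}(K)=D$ and hence
\begin{equation}\label{eq:pbar}
\bar P=[\bar P,K]\times D.
\end{equation}
Both factors are $H$-invariant. We identify the first one with $V$ by means of the projection $\bar P\to V$. Then $F\bar P=FV\otimes_FFD$, and $[\bar P,k]=[V,k]$ for $k\in K$. The key observation is that the actions of $H$ on the two factors are independent of each other.

\begin{lemma}\label{lemma:orbits}
The groups $L$ and $H$ have the same orbits on $D$.
\end{lemma}

\begin{proof}
For a homomorphism $\chi\colon H\to F^\times$ with $L\subseteq\Ker(\chi)$, put
\[M_\chi\coloneqq\{a\in FD\colon {}^ha=\chi(h)a\text{ for all }h\in H\}.\]
As $H/L$ is an abelian $p'$-group and $F$ is algebraically closed, $(FD)^L$ is the direct sum of these spaces.

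Suppose $M_\chi\neq0$. The space $M_\chi$ is closed under multiplication with $\omega(FD)^H$, and $\omega(FD)^H$ is nilpotent. Hence there is an element $0\neq a\in M_\chi$ with $a\cdot\omega(FD)^H=0$. Fix $v\in\Delta$ and put
\[e\coloneqq\sum_{hL\in H/L}\chi(h)\cdot{}^he_v\in FV.\]
By Proposition~\ref{prop:top}\,(ii), the elements ${}^he_v$ in this sum are distinct and hence linearly independent. Thus $e\neq0$. Moreover, ${}^he=\chi(h)^{-1}e$ for all $h\in H$.

It follows that $y\coloneqq e\otimes a$ is a nonzero $H$-invariant element of the commutative algebra $F\bar P$. It annihilates $\omega(FD)^H$ by the choice of $a$, and it annihilates $[\bar P,k]^+$ for all $1\neq k\in K$ by \eqref{eq:ev}. By Corollary~\ref{cor:criterion}, applied with $N=P'$, the element $e\otimes a$ is a multiple of $\bar P^+=V^+\otimes D^+$. Therefore $a$ is a multiple of $D^+$. In particular, $a$ is fixed by $H$, so $\chi$ is trivial.

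This proves $(FD)^L=(FD)^H$. Hence the sum over any $L$-orbit in $D$ is $H$-invariant, and the claim follows.
\end{proof}

\begin{Proposition}\label{prop:h}
We have $H=L\times H_0$.
\end{Proposition}

\begin{proof}
Write $\Omega_1(D)$ as a direct product of simple $\F_pH$-modules, and choose $d\in\Omega_1(D)$ with a nontrivial component in every factor. Then $C_H(d)=C_H(\Omega_1(D))=H_0$. By Lemma~\ref{lemma:orbits}, $L$ is transitive on the $H$-orbit of $d$, which gives $H=LH_0$. By \eqref{eq:pbar}, the group $L\cap H_0$ centralizes $P/P'$. It therefore centralizes $P$ and is trivial.
\end{proof}

We can now split off the first factor of $G$.

\begin{proof}[Proof of Theorem~\ref{theo:splitting}]
Let $Q$ be the preimage of $[\bar P,K]$ in $P$. By \eqref{eq:pbar}, we have $P=QZ$ and $Q\cap Z=P'$. This implies $Z(Q)=P'=Q'$.

A commutator in $P$ depends only on the images of its entries in $V$, so $L$ centralizes $P'$. Since $L$ also centralizes $Q/P'\cong V$, it centralizes $Q$. By Proposition~\ref{prop:h} and Remark~\ref{rem:hyp}, we have $C_D(L)=C_D(H)=1$ and hence $C_Z(L)=P'$. For $A\coloneqq[Z,L]$, we obtain
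\[Z=A\times P',\qquad P=A\times Q,\qquad C_A(L)=1.\]
The group $A$ is $H$-invariant and $H$-isomorphic to $D$, so it is centralized by $H_0$. With Proposition~\ref{prop:h}, this yields
\[G=(A\rtimes L)\times G_0\qquad\text{for }G_0\coloneqq Q\rtimes H_0.\]
As $L$ is faithful on $P$ and centralizes $Q$, it is faithful on $A$. Finally, $G'=P$ implies $G_0'=Q$, and therefore $Z(G_0')=G_0''$.
\end{proof}

The following example shows that Proposition~\ref{prop:h} excludes groups which meet the necessary conditions in Proposition~\ref{prop:top}.

\begin{Example}
Let $q>2$ be a power of $p$ and write $B(q)=U(q)\rtimes H$ with $H=\F_{q^2}^\times$ as in Section~\ref{sec:borel} below. Let $\lambda\in H$ act on the additive group $\F_q$ by multiplication with $\lambda^{q+1}$, and put $G\coloneqq(U(q)\times\F_q)\rtimes H$. Then $G'\in\Syl_p(G)$ and $O_{p'}(G)=1$. Here, $H$ is regular on $V\setminus\{1\}$ and $|K|=q+1$, so the conclusions of Proposition~\ref{prop:top} hold. However, $L=1$ and $H_0=K\neq H$. Thus $\soc(ZFG)$ is not an ideal in $FG$, although $G$ is a subdirect product of the groups $B(q)$ and $\F_q\rtimes\F_q^\times$, both of which appear in Theorem~\ref{theo:main}.
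\end{Example}

\section{\texorpdfstring{Special case $Z(G')=G''$}{Special case Z(G') = G''}}\label{sec:special}

In this section, we describe the factor $G_0$ in Theorem~\ref{theo:splitting}. We introduce the groups $B(q)$ (see Section~\ref{sec:borel}), decompose $G_0$ into a central product (see Section~\ref{sec:central}) and identify the factors (see Section~\ref{sec:factors}). Lemmas~\ref{lemma:borel}, \ref{lemma:central} and~\ref{lemma:camina} are contained in \cite[Theorem~2]{BRE23}. The isomorphism type of the Sylow $p$-subgroup in Proposition~\ref{prop:identification} is known from \cite{BCL25}. Our argument determines it together with the action of the complement.

\subsection{\texorpdfstring{The groups $B(q)$}{The groups B(q)}}\label{sec:borel}

Let $q>1$ be a power of $p$. We consider the group
\[U(q)\coloneqq\{(a,b)\in\F_{q^2}\times\F_{q^2}\colon b+b^q=a^{q+1}\},\qquad (a,b)(c,d)=(a+c,\ b+d+ac^q),\]
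of order $q^3$. An element $\lambda\in\F_{q^2}^\times$ acts on it by $(a,b)\mapsto(\lambda a,\lambda^{q+1}b)$, and
\[B(q)\coloneqq U(q)\rtimes\F_{q^2}^\times\]
is the usual model of a Borel subgroup of $\PGU_3(q)$.

\begin{Remark}\label{rem:borel}
Write $U=U(q)$ and $H=\F_{q^2}^\times$. We have $[(a,b),(c,d)]=(0,ac^q-a^qc)$. Hence $W\coloneqq Z(U)=U'=\{(0,b)\colon b+b^q=0\}$ has order $q$, and $[u,U]=W$ for every $u\in U\setminus W$. The group $H$ acts regularly on the nontrivial elements of $U/W\cong\F_{q^2}$. It acts transitively on $W\setminus\{1\}$ since the norm map $\F_{q^2}^\times\to\F_q^\times$ is surjective.

It follows that $B(q)'=U$, that $O_{p'}(B(q))=1$, and that $U\setminus W$ is a single conjugacy class of $B(q)$. For $q>2$, we have $C_U(H)=Z(B(q))=1$. The group $B(2)$ is isomorphic to $\SL_2(3)$.
\end{Remark}

\begin{lemma}\label{lemma:borel}
For $G=B(q)$, we have $\soc(ZFG)\trianglelefteq FG$.
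\end{lemma}

\begin{proof}
Let $y=\sum_{g\in G}a_gg\in\soc(ZFG)$ and $h\in H$. The elements $wh$ with $1\neq w\in W$ are conjugate under $H$. Since $W^+\in J(ZFG)$, the coefficient of $h$ in $W^+\cdot y$ vanishes. It equals $a_h+(q-1)a_{wh}=a_h-a_{wh}$. Thus the coefficients of $y$ are constant on $Wh$. For $h\neq1$, every element of $Uh$ is conjugate to an element of $Wh$, because $h$ has no nontrivial fixed point on $U/W$. Hence the coefficients of $y$ are constant on each of the sets $W$, $U\setminus W$ and $Uh$ with $h\neq1$.

Now choose $1\neq k\in H$ with $k^{q+1}=1$. Then $C_U(k)=W$, and $[k]=Tk$ for a transversal $T$ of $W$ in $U$. By Theorem~\ref{theo:known}\,(vi), we have $[k]^+\in J(ZFG)$. For $u\in U\setminus W$, the coefficient of $k$ in $y\cdot[k]^+=0$ is
\[\sum_{t\in T}a_{t^{-1}}=a_1+(q^2-1)a_u=a_1-a_u.\]
So the coefficients of $y$ are constant on $U$ as well. This shows $y\in U^+\cdot FG$, and Theorem~\ref{theo:known}\,(i) applies.
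\end{proof}

\subsection{Central products}\label{sec:central}

We return to the notation of Section~\ref{sec:general} and reduce to the case that $V$ is simple.

\begin{lemma}\label{lemma:central}
Assume Hypothesis~\ref{hyp} and $Z=P'$. Then $G=G_1*\dots*G_n$ for subgroups $G_i=Q_i\rtimes H_i$ satisfying Hypothesis~\ref{hyp}, where $Q_i=G_i'$, $Z(Q_i)=Q_i'$, and $Q_i/Q_i'$ is a simple $\F_pH_i$-module on whose nontrivial elements $H_i$ acts regularly.
\end{lemma}

\begin{proof}
Since $V=P/P'$, we have $L=1$. By Proposition~\ref{prop:top}, we can write $H=H_1\times\dots\times H_n$, where $H_i$ is regular on $V_i\setminus\{1\}$ and centralizes $V_j$ for $j\neq i$. The element $k_i$ lies in $H_i$. Put $Q_i\coloneqq[P,k_i]$. This group is $H$-invariant, and Lemma~\ref{lemma:k}\,(i) gives $Z(Q_i)=Q_i\cap Z=Q_i'$. Hence $Q_i/Q_i'$ is $H$-isomorphic to $V_i$.

For $j\neq i$, the group $H_j$ centralizes $Q_i/Q_i'$ and therefore $Q_i$. In particular, $Q_i\subseteq C_P(k_j)$, so $[Q_i,Q_j]=1$ by Lemma~\ref{lemma:k}\,(i). The product $Q_1\cdots Q_n$ covers $P/P'$ and thus equals $P$. Hence $G$ is the central product of the groups $G_i\coloneqq Q_iH_i$. We have $G_i'=Q_i$ because $Q_i=[Q_i,k_i]$, and $O_{p'}(G_i)=1$ because $H_i$ is faithful on $Q_i$. Finally, $\soc(ZFG_i)\trianglelefteq FG_i$ by Theorem~\ref{theo:known}\,(iii).
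\end{proof}

\subsection{Identification of the factors}\label{sec:factors}

Throughout this section, we assume that Hypothesis~\ref{hyp} holds, that $Z=P'$, that $V$ is simple, and that $H$ acts regularly on $V\setminus\{1\}$. By Schur's lemma, we may identify $V$ with the additive group of a field $\F_{p^d}$ and $H$ with $\F_{p^d}^\times$, acting by multiplication. The commutator map of $P$ induces an epimorphism of $\F_pH$-modules
\[\gamma\colon\Lambda^2V\to Z,\]
where the exterior square is formed over $\F_p$. Since $Z\neq1$, we have $d\geq2$. By Proposition~\ref{prop:top}, there is an element $1\neq k_1\in K$. We first determine $\Lambda^2V$ by an eigenvalue argument of the kind used by Higman \cite{HIG63}.

\begin{lemma}\label{lemma:wedge}
The module $\Lambda^2V$ is a direct sum of simple modules of dimension $d$ and, if $d$ is even, one further simple module of dimension $d/2$. The trivial module occurs only if $p^d=4$.
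\end{lemma}

\begin{proof}
A generator $\zeta$ of $H$ has the eigenvalues $\zeta^{p^i}$ with $0\leq i<d$ on $V$. On $\Lambda^2V$, it therefore has the eigenvalues $\zeta^{p^i+p^j}$ with $0\leq i<j<d$. The $p$-adic expansions show that the exponents $p^i+p^j$ are distinct integers between $1$ and $p^d-1$, and that the value $p^d-1$ occurs only for $p=d=2$. Hence the eigenvalues are distinct, and $1$ is among them only if $p^d=4$.

The simple summands correspond to the orbits of the Frobenius automorphism on the eigenvalues, that is, to the orbits of $\mathbb Z/d\mathbb Z$ on its two-element subsets $\{i,j\}$ under translation. These orbits have length $d$, except for the orbit with $j-i=d/2$, which has length $d/2$.
\end{proof}

Next, we show that $P$ is a Camina group. As in \cite[Proposition~4.5]{BK}, we use additive homomorphisms as coefficients of a central element.

\begin{lemma}\label{lemma:camina}
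We have $[x,P]=Z$ for all $x\in P\setminus Z$.
\end{lemma}

\begin{proof}
For $v=xZ\in V$, put $N_v\coloneqq[x,P]$, and note that $N_{v^{-1}}=N_v$. The groups $N_v$ with $v\neq1$ are nontrivial and conjugate under $H$. Assume that they are proper subgroups of $Z$. Then $|Z|>2$, so $p^d\neq4$. Lemma~\ref{lemma:wedge} gives $C_Z(H)=1$ and $Z=[Z,H]$.

Moreover, we have $|N_v|>2$ for $v\neq1$. Otherwise, any two noncommuting elements $x,u\in P$ would satisfy $[x,P]=\langle[x,u]\rangle=[u,P]$. For any two elements of $P\setminus Z$, there is an element commuting with neither of them, as $P$ is not a union of two proper subgroups. So all $N_v$ with $v\neq1$ would coincide, and they would equal $P'=Z$.
\bigskip

Fix $1\neq v_0\in V$ and a nonzero homomorphism $\alpha\colon Z\to(F,+)$ vanishing on $N_{v_0}$. For $v={}^hv_0$ with $h\in H$, define $\alpha_v(z)\coloneqq\alpha({}^{h^{-1}}z)$, and put $\alpha_1\coloneqq0$. Then $\alpha_v$ vanishes on $N_v$, and $\alpha_{{}^hv}({}^hz)=\alpha_v(z)$ for all $h$, $v$ and $z$. The sum of all $\alpha_v$ is an $H$-invariant homomorphism on $Z=[Z,H]$, so
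\begin{equation}\label{eq:sumalpha}
\sum_{v\in V}\alpha_v=0.
\end{equation}
By Lemma~\ref{lemma:k}, each set $T_k$ with $1\neq k\in K$ is an $H$-invariant transversal of $Z$ in $P$. We define $f\colon P\to F$ by
\[f(t^{-1}z)\coloneqq\alpha_{t^{-1}Z}(z)\qquad\text{for }t\in T_{k_1}\text{ and }z\in Z.\]
This function is $H$-invariant and not constant, and it satisfies
\begin{equation}\label{eq:affine}
f(xz)=f(x)+\alpha_{xZ}(z)\qquad\text{for }x\in P\text{ and }z\in Z.
\end{equation}
In particular, $f$ is constant on the conjugacy classes of $P$. Hence $y\coloneqq\sum_{x\in P}f(x)x$ lies in $ZFG$ and is not a multiple of $P^+$. We obtain a contradiction by verifying the conditions of Proposition~\ref{prop:criterion}.

For a subset $X\subseteq Z$, equation \eqref{eq:affine} shows that the coefficient of $x\in P$ in $y\cdot(X^+-|X|\cdot1)$ is
\[-\alpha_{xZ}\Bigl(\prod_{z\in X}z\Bigr).\]
If $X$ is an $H$-orbit, the product lies in $C_Z(H)=1$. This gives (a). If $X=N_v$ with $v\neq1$, the product is trivial because $N_v$ is elementary abelian of order greater than two. This gives (b).
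\bigskip

For (c), let $1\neq k\in K$. We claim that $f(t^{-1})=0$ for all $t\in T_k$. Put $v\coloneqq tZ$ and let $t_1$ be the element of $T_{k_1}$ in this coset. The group $K$ acts on $\tilde P\coloneqq P/N_v$, and we mark images in $\tilde P$ by a tilde. The abelian $K$-invariant group $E\coloneqq Z(\tilde P)$ contains $\tilde Z$, $\tilde t$ and $\tilde t_1$. Since $C_V(K)=1$, we have $E=\tilde Z\times[E,K]$. Write $t=[u,k]$ with $u\in P$. The map $w\mapsto[w,k]$ is an automorphism of $V$ which leaves $E/\tilde Z$ invariant. Therefore $\tilde u\in E$ and $\tilde t\in[E,K]$. In the same way, $\tilde t_1\in[E,K]$. As both elements lie in the same coset of $\tilde Z$, they are equal. Thus $t^{-1}\in t_1^{-1}N_{v^{-1}}$, which proves the claim.

The element $y\cdot[k]^+$ is central in $FG$ and supported on $Pk$. Every element of $Pk$ is conjugate to an element $zk$ with $z\in Z$, because $[V,k]=V$. By the claim, \eqref{eq:affine} and \eqref{eq:sumalpha}, the coefficient of $zk$ in $y\cdot[k]^+$ is
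\[\sum_{t\in T_k}f(t^{-1}z)=\sum_{t\in T_k}f(t^{-1})+\sum_{v\in V}\alpha_v(z)=0.\]
Hence $y\cdot T_k^+\cdot k=y\cdot[k]^+=0$, which is (c).
\end{proof}

\begin{Proposition}\label{prop:identification}
The number $d$ is even, and $G\cong B(q)$ for $q\coloneqq p^{d/2}$.
\end{Proposition}

\begin{proof}
For $x\in P\setminus Z$, Lemma~\ref{lemma:camina} gives $1<|Z|=|P:C_P(x)|<|V|$. Hence $\gamma$ vanishes on all simple summands of $\Lambda^2V$ of dimension $d$. By Lemma~\ref{lemma:wedge}, $d$ is even and $\Ker(\gamma)$ is the sum of these summands.

Let $U\coloneqq U(q)$ and $W\coloneqq Z(U)$. The first coordinate identifies $U/W$ with the $\F_pH$-module $V$. The commutator map of $U$ induces an epimorphism $\gamma_0\colon\Lambda^2V\to W$, and $1<|W|<|V|$ implies $\Ker(\gamma_0)=\Ker(\gamma)$ as before. Hence there is an $H$-isomorphism $\theta\colon Z\to W$ with $\theta\circ\gamma=\gamma_0$. We consider the $H$-invariant subgroups
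\[X\coloneqq\{(x,u)\in P\times U\colon xZ=uW\text{ in }V\}\qquad\text{and}\qquad N\coloneqq\{(z,\theta(z))\colon z\in Z\}\]
of $P\times U$. By the choice of $\theta$, we have $X'\subseteq N$, so $X/N$ is abelian. The element $k_1$ centralizes $Z$ and hence $W$, and it has no nontrivial fixed point on $X/(Z\times W)\cong V$. Therefore
\[X/N=(Z\times W)/N\times\Gamma/N,\qquad\text{where }\Gamma/N\coloneqq[X/N,k_1].\]
The group $\Gamma$ is $H$-invariant and has order $|V|\cdot|N|=|P|=|U|$. An element of $\Gamma$ with one trivial component lies in $\Gamma\cap(Z\times W)=N$, so it is trivial. Thus the projections $\Gamma\to P$ and $\Gamma\to U$ are $H$-equivariant isomorphisms, and $G=P\rtimes H\cong U\rtimes H=B(q)$.
\end{proof}

\section{Classification of the groups and blocks}\label{sec:classification}

We now let $G$ be an arbitrary finite group, put $\bar G\coloneqq G/O_{p'}(G)$, and combine the preceding results.

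\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Theorem~\ref{theo:known}\,(ii), we may assume $O_{p'}(G)=1$.

Suppose that $G$ has the form \eqref{eq:main}. For the factors $A\rtimes L$ and $S$, the socle of the center of the group algebra is an ideal by Theorem~\ref{theo:known}\,(iv). For the factors $B(q_i)$, this is Lemma~\ref{lemma:borel}. Theorem~\ref{theo:known}\,(iii) yields $\soc(ZFG)\trianglelefteq FG$.
\bigskip

Conversely, suppose $\soc(ZFG)\trianglelefteq FG$. By parts (iii)--(v) of Theorem~\ref{theo:known}, we have $G=S*O^p(G)$, where $S$ is a $p$-group as in condition (ii) and $O^p(G)$ satisfies Hypothesis~\ref{hyp}. Theorem~\ref{theo:splitting} gives
\[O^p(G)=(A\rtimes L)\times G_0\]
with $A$ and $L$ as in condition (i) and $Z(G_0')=G_0''$. The group $G_0$ again satisfies Hypothesis~\ref{hyp} by Theorem~\ref{theo:known}\,(iii). By Lemma~\ref{lemma:central} and Proposition~\ref{prop:identification}, it is a central product of groups isomorphic to $B(q_1),\dots,B(q_n)$. Since $A\rtimes L$ has trivial center, it is a direct factor of $G=(A\rtimes L)*S*G_0$. This proves \eqref{eq:main}.
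\bigskip

For the last assertions, consider any decomposition \eqref{eq:main} of $G$ and write $B(q_i)=U_i\rtimes H_i$ with $U_i=U(q_i)$. Then $P\coloneqq ASU_1\cdots U_n$ is the Sylow $p$-subgroup of $G$, and $H\coloneqq LH_1\cdots H_n$ is a complement. The latter is unique up to conjugacy. For $R\coloneqq[P,H]=A\times U_1\cdots U_n$, the $\F_pH$-module $R/Z(R)$ is the direct product of the simple modules $U_i/Z(U_i)$ of order $q_i^2$. This determines $q_1,\dots,q_n$. Moreover, $L=C_H(R/Z(R))$ and $A=[R,L]$, which determines $A\rtimes L$. If all $q_i$ exceed $2$, then Remark~\ref{rem:borel} shows that every $B(q_i)$ is a direct factor and that $S=C_P(H)$.
\end{proof}

\begin{Remark}
Theorem~\ref{theo:main} describes $G$ itself, and not only $\bar G$. Let $P\rtimes\bar H$ be a group of the form \eqref{eq:main} with Sylow $p$-subgroup $P$. The groups $G$ for which $G'$ is a $p$-group and $\bar G\cong P\rtimes\bar H$ are the semidirect products $P\rtimes H$ in which an abelian $p'$-group $H$ acts through an epimorphism $H\to\bar H$. The kernel of this epimorphism is $O_{p'}(G)$.
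\end{Remark}

The passage to blocks follows the approach of \cite[Section~3.3]{BK}.

\begin{proof}[Proof of Theorem~\ref{theo:blocks}]
Suppose first that $\mathcal B$ has a one-dimensional module, given by $\lambda\colon G\to F^\times$, and that $\bar G'$ is a $p$-group. The automorphism $g\mapsto\lambda(g)g$ of $FG$ maps $\mathcal B$ onto the principal block of $FG$, which is isomorphic to the principal block of $F\bar G$. By Theorem~\ref{theo:known}\,(vi), the algebra $ZF\bar G$ is local. Hence $\mathcal B\cong F\bar G$. By Theorem~\ref{theo:main}, $\soc(Z(\mathcal B))$ is then an ideal in $\mathcal B$ if and only if $\bar G$ has the form \eqref{eq:main}.

Groups of the form \eqref{eq:main} have a $p$-group as their derived subgroup. It therefore remains to show that both assumptions hold whenever $I\coloneqq\soc(Z(\mathcal B))$ is an ideal in $\mathcal B$. For $g,h\in G$ and $y\in I$, the elements $y$ and $hy$ are central, so $ghy=hyg=hgy$. Thus $G'$ acts trivially on the nonzero left $\mathcal B$-module $I$, and $I$ has a one-dimensional submodule. Furthermore, the Reynolds ideal $\soc(\mathcal B)\cap Z(\mathcal B)=\soc(\mathcal B)\cap I$ is an ideal in $\mathcal B$. By \cite[Lemma~3.8]{BK}, a block with this property exists if and only if $G'\subseteq O_{p',p}(G)$, that is, if and only if $\bar G'$ is a $p$-group.
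\end{proof}

Finally, we obtain a converse of \cite[Theorem~3]{BK} under an arithmetic assumption. For odd $p$, this assumption holds whenever $|G|$ is not divisible by $8$. The group $B(p)$ shows that it cannot be omitted.

\begin{Corollary}
Suppose that $p^2-1$ does not divide the exponent of $G/G'$. Then $\soc(ZFG)$ is an ideal in $FG$ if and only if $G'\subseteq Z(O_p(G))$, or $p=2$ and $G'\subseteq Y(O_2(G))Z(O_2(G))$.
\end{Corollary}

\begin{proof}
One implication is Theorem~\ref{theo:known}\,(iv). For the other one, we apply Theorem~\ref{theo:main}. A factor $B(q_i)$ would give an element of order $q_i^2-1$ in $\bar G/\bar G'$, and this number is a multiple of $p^2-1$. Hence $n=0$. The projection $G\to\bar G$ maps $O_p(G)$ isomorphically onto $A\times S$, and it maps the subgroup $G'$ onto $A\times S'$. We have $Z(A\times S)=A\times Z(S)$ and, for $p=2$, also $Y(S)\subseteq Y(A\times S)$. The claim now follows from condition (ii) in Theorem~\ref{theo:main}.
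\end{proof}

\end{document}
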